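\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb,stmaryrd,bbm,geometry,hyperref}

\newcommand{\po}{\left(}
\newcommand{\pf}{\right)}
\newcommand{\cco}{\llbracket}
\newcommand{\ccf}{\rrbracket}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\na}{\nabla}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\title{Ballistic convergence of the Zig-Zag walk without refreshment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Zig-Zag walk is a non-reversible sampler on $\Z^d$ whose velocity changes only when a move is rejected. Monmarch\'e proved its geometric ergodicity, with no explicit rate, when each coordinate is confined regardless of the others. We extend this to a class of targets that contains all Gaussian laws and the radial exponential law. Our main result is quantitative. For a strongly convex potential whose Hessian is dominated by a matrix with bounded row sums, discretised with a small mesh $\eps$, the relaxation time is of order exactly $1/\eps$, uniformly in the dimension. Letting $\eps$ vanish gives a dimension-free rate for the continuous Zig-Zag process without refreshment. For a general smooth strongly convex potential, the bounds are polynomial in the dimension and in the condition number.
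\end{abstract}

\section{Introduction}

Let $\pi\propto e^{-U}$ be a probability measure on $\Z^d$. One step of the Zig-Zag walk of \cite{Monmarche} updates a state $(x,v)\in\Z^d\times\{-1,1\}^d$ by performing, for $i=1,\dots,d$ in turn, the substep
\[(x,v)\ \longrightarrow\ \left\{\begin{array}{ll}
(x+v_ie_i,\ v) & \text{with probability } \min\po 1,\pi(x+v_ie_i)/\pi(x)\pf\\
(x,\ v-2v_ie_i) & \text{otherwise.}
\end{array}\right.\]
This is a multi-dimensional relative of the lifted chain of \cite{DHN}, and it is meant to cross a region of width $1/\eps$ in $1/\eps$ steps rather than $1/\eps^2$. Its geometric ergodicity is proved in \cite[Theorem 11]{Monmarche}, assuming that $U$ has a strict local minimum and that, for some $R_0,h>0$ and all $i$, $x$, $v$,
\begin{equation}\label{Eq-old}
v_ix_i>R_0\qquad\Longrightarrow\qquad U(x+v_ie_i)-U(x)\ \geqslant\ h\,.
\end{equation}
This fails for $U(x)=|x|$ when $d\geqslant2$, and for every Gaussian law with a non-diagonal covariance. Moreover the rate is not explicit, so the theorem does not say whether the expected speed-up takes place.

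The situation is similar for the continuous Zig-Zag process, see the survey \cite{Bierkens}. Without refreshment of the velocities, exponential ergodicity is due to Bierkens, Roberts and Zitt \cite{BRZ}, with a non-explicit rate, and the spectrum is understood in dimension one \cite{BVL}. Geometric ergodicity of splitting schemes is treated in \cite{BDM}. Explicit rates in higher dimension are obtained in \cite{ADNR,LuWang,EGHLM}, and Lu and Wang \cite{LuWang} reach the dimension-free rate $m/\sqrt L$ when $mI\leqslant\na^2U\leqslant LI$. All these rates rely on a refreshment, which in \cite[Section 5.2]{ADNR} may vanish on most of the space. In discrete time, Dubail \cite{Dubail} recently proved a speed-up for persistent Metropolis chains on $\R^d$, again with a refreshment. The difficulty without it is that $v_i$ cannot flip where $\partial_iU=0$, and that the particle may travel along this hypersurface. Collision rates that vanish somewhere have been studied in kinetic theory under geometric control conditions, see e.g. \cite{EvansMoyano}. Here, in addition, the estimates have to be uniform in $d$.

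Our main result, Theorem \ref{Thm-main}, concerns $U(x)=H(\eps x)$ with $H$ strongly convex and a Hessian dominated by a matrix with bounded row sums. It shows that the relaxation time of the walk is of order $1/\eps$, with constants that do not depend on $d$ and are polynomial in the condition number. Theorem \ref{Thm-continuous} transfers this to the continuous process. To our knowledge, these are the first quantitative rates for either dynamics, without refreshment, for a class of non-product targets. On the qualitative side, Theorem \ref{Thm-ergodic} replaces the assumptions of \cite[Theorem 11]{Monmarche} by much weaker ones. For potentials with a slowly varying gradient and few flat edges, it yields a necessary and sufficient condition.

Section \ref{Section-def} sets up the operators. Section \ref{Section-ergodic} contains the qualitative results and Section \ref{Section-ballistic} the main theorem; these two sections are independent. The continuous process, and what we leave open, are discussed in Section \ref{Section-continuous}.

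\bigskip

\noindent\textbf{Notations.} We write $|\cdot|$ for the Euclidean norm, $(e_i)$ for the canonical basis and $B(x,r)=\{y\in\Z^d:|y-x|_\infty\leqslant r\}$. On $\Z^d$, $\na_if(x)=f(x+e_i)-f(x)$. The measure $\mu$ is the product of $\pi$ and of the uniform law on $\{-1,1\}^d$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mu)$, and $\|\cdot\|$ is also the operator norm. A function is identified with the multiplication by it, and $[A,B]=AB-BA$.

\section{The Zig-Zag walk on $\Z^d$}\label{Section-def}

Consider the involutions $F_i(x,v)=(x,v-2v_ie_i)$ and $J_i(x,v)=(x+v_ie_i,v-2v_ie_i)$, write $F_if=f\circ F_i$, and set
\[\Delta_i(x,v)=U(x+v_ie_i)-U(x)\,,\qquad q_i=e^{-\max(\Delta_i,0)}\,,\qquad \rho_i=e^{-|\Delta_i|}\,.\]
The measure $q_i\mu$ is $J_i$-invariant, so the Metropolis kernel $M_if=q_if\circ J_i+(1-q_i)f$ is self-adjoint. The $i^{th}$ substep has kernel $M_iF_i$. The transition operator $Q$ of the walk and its adjoint $T$ are thus
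\[Q=M_1F_1\cdots M_dF_d\,,\qquad T=T_d\cdots T_1\,,\qquad T_i=F_iM_i\,.\]
For $i\neq j$, $F_i$ commutes with $M_j$. Let $P_i$ be the orthogonal projection on the functions with $\mu$-mean zero on every pair $\{z,J_iz\}$. It commutes with $\rho_i$, and a computation on one pair gives
\begin{equation}\label{Eq-M}
M_i=1-(1+\rho_i)P_i\,,\qquad \|f\|^2-\|T_if\|^2=\langle(1-\rho_i^2)P_if,P_if\rangle\,.
\end{equation}

As in \cite{Monmarche}, the signature of $(x,v)$ is $\sigma=((-1)^{x_i}v_i)_{i\in\cco1,d\ccf}$. In the coordinates $(x,\sigma)$, $\mu$ is still the product of $\pi$ and of the uniform law. The map $F_i$ only changes the sign of $\sigma_i$. The map $J_i$ only moves $x_i$, along one of the two perfect matchings of $\Z$, selected by $\sigma_i$. Each step turns $\sigma$ into $-\sigma$, so the best one can hope for is convergence to $\mu_s=\mu(\cdot\,|\,\sigma=s)$, whose position marginal is $\pi$. Let $\Pi$ be the conditional expectation given $\sigma$, which commutes with $Q$ and $T$, and let
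\[R_n\ =\ \|Q^n(1-\Pi)\|\ =\ \|T^n(1-\Pi)\|\,.\]
This quantity controls the convergence from any state $z$: if $z$ has signature $s$, then
\[|Q^{2n}f(z)-\mu_s(f)|\ \leqslant\ \mu(z)^{-1/2}R_{2n}\|f\|\,.\]

\section{Geometric ergodicity}\label{Section-ergodic}

Say that the direction $i$ is \emph{active} on a set if $\na_iU$ does not vanish there. Say that it is \emph{$h$-steep} on a set if $\na_iU\geqslant h$ on the whole set or $\na_iU\leqslant-h$ on the whole set. We consider two conditions.
\begin{itemize}
\item[(A1)] There is $h>0$ such that, for every $r$ and all but finitely many $x$, some direction is $h$-steep on $B(x,r)$.
\item[(A2)] For every $r$ there is $N$ such that, for all $x\in\Z^d$ and all non-zero $w\in\{-1,0,1\}^d$, some direction $i$ with $w_i\neq0$ is active on $B(x+tw,r)$ for some $t\in\cco0,N\ccf$.
\end{itemize}

\begin{thm}\label{Thm-ergodic}
Under (A1), the essential spectral radius of $Q$ on $L^2(\mu)$ is at most $e^{-h/2}$. Under (A1) and (A2), there are $C>0$ and $\theta\in(0,1)$ such that $R_n\leqslant C\theta^n$ for all $n\in\N$.
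\end{thm}

\begin{proof}
Fix $n$ and let $(Z_t)_{t\in\cco0,n\ccf}$ be the stationary walk. Assign to each $x$ outside a finite set a direction which is $h$-steep on $B(x,n+1)$. For $k\in\cco0,n\ccf$, let $\Omega_{i,k}$ be the event that the initial position is assigned the direction $i$ and that the $i^{th}$ coordinate makes exactly $k$ uphill moves. Downhill moves are always accepted. Hence, on $\Omega_{i,k}$, the first $k$ substeps in direction $i$ go up by at least $h$, and the last $n-k-1$ go down by at least $h$. The time-reversed substeps have kernels $T_j$, and they accept a move by the same Metropolis rule. Therefore
\[\mathbb P(\Omega_{i,k}\,|\,Z_0)\leqslant e^{-hk}\,,\qquad \mathbb P(\Omega_{i,k}\,|\,Z_n)\leqslant e^{-h(n-k-1)}\,.\]
By the Cauchy--Schwarz inequality, $|\mathbb E(g(Z_0)f(Z_n)\1_{\Omega_{i,k}})|\leqslant e^{-h(n-1)/2}\|f\|\|g\|$. So $Q^n$ is within $d(n+1)e^{-h(n-1)/2}$ of an operator of finite rank, which proves the first claim.

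For the second claim, it remains to rule out a complex $f\neq0$ with $\Pi f=0$ and $Tf=\lambda f$, $|\lambda|=1$. For such an $f$, no norm is lost at any substep. By \eqref{Eq-M}, the function $f^{j-1}=T_{j-1}\cdots T_1f$ is then $J_j$-invariant on $\{\Delta_j\neq0\}$. It follows that $f^j(F_jJ_jz)=f^{j-1}(z)$ for all $z$, and that $f^j(F_jz)=f^{j-1}(z)$ if $\Delta_j(z)\neq0$. Call \emph{path} a sequence of steps in which, at each substep $j$, we may choose to move, or to flip $v_j$ provided $\Delta_j\neq0$. If a path of $n$ steps goes from $z$ to $z'$, then
\begin{equation}\label{Eq-path}
\lambda^nf(z')=f(z)\,.
\end{equation}

Call a path \emph{good} if every flip of a velocity $v_j$ occurs at a position $y$ with $j$ active on $B(y,4)$, and if all directions are active on $B(y,4)$ when $y$ is the final position. We claim that for each $k\in\cco0,d\ccf$ there is $r_k\geqslant4$ with the following property: if all directions outside a set $S$ of cardinality $k$ are active on $B(x,r_k)$, then a good path starts from $(x,v)$, for any $v$. For $k=0$ take $r_0=4$ and the empty path. For $k\geqslant1$, let $N$ be given by (A2) with $r=r_{k-1}$, and set $r_k=N+r_{k-1}$. At each step, move the coordinates in $S$ and flip the other velocities. By (A2), after at most $N$ steps we reach a position $y$ such that some $i\in S$ is active on $B(y,r_{k-1})$. The directions outside $S$ are active on this ball too, so the induction hypothesis applies to $S\setminus\{i\}$.

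Taking $k=d$, a good path starts from every state $(x,v)$. Let $y$ be its final position. From any point of $B(y,2)$, a path of two steps can return to its initial state, or reach any neighbouring position with the same signature. Starting from a state where $f\neq0$, \eqref{Eq-path} gives $\lambda^2=1$. Then, for every such $y$ and each signature, $f$ is constant on $B(y,2)$. A good path translated by $2e_i$ is still a path, so \eqref{Eq-path} yields $f(x+2e_i,v)=f(x,v)$ for all $x$, $v$, $i$. For each signature, $f$ is thus $2\Z^d$-periodic and constant on a ball of radius $2$. Hence $f=\Pi f=0$, a contradiction.
\end{proof}

The translation of a path that flips all velocities is a lattice version of an argument of \cite{BRZ}. Here are three families of potentials that satisfy (A1) and (A2).
\begin{itemize}
\item Those that satisfy \eqref{Eq-old}. In particular $Q^2$ is irreducible and aperiodic on each $\{\sigma=s\}$, so the strict local minimum can be removed from \cite[Theorem 11]{Monmarche}, where it only serves for aperiodicity.
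\item $U(x)=|x-x_*|^\alpha$ with $\alpha\geqslant1$ and $x_*\in\R^d$. The largest coordinate of $x-x_*$ gives (A1), and $\na_iU$ can only vanish on one hyperplane orthogonal to $e_i$.
\item $U=U_0+U_1$, where $mI\leqslant\na^2U_0\leqslant LI$ on $\R^d$ with $m>0$, and $U_1$ has bounded increments. This covers all Gaussian laws. Indeed the gradient of $U_0$ tends to infinity, which gives (A1). Moreover $\sum_iw_i\partial_iU_0(x+tw)$ grows with $t$ at rate at least $m$, so its modulus is at least $mN/2$ at $t=0$ or at $t=N$, which gives (A2).
\end{itemize}
When the gradient varies slowly, (A1) is optimal.

\begin{prop}
Write $\na U=(\na_iU)_i$. Assume (A2), and that $\na_i\na_jU(x)=o(1+|\na U(x)|)$ as $|x|\to\infty$ for all $i,j$. If $\liminf_{|x|\to\infty}|\na U(x)|>0$, then $R_n$ decays exponentially. Otherwise, $R_n=1$ for all $n$.
\end{prop}

\begin{proof}
For fixed $r$, $\na U=\na U(x)+o(1+|\na U(x)|)$ on $B(x,r)$, so a positive lower limit implies (A1). Otherwise take $|x_k|\to\infty$ with $\na U(x_k)\to0$, and set $z_k=(x_k,v)$ and $z_k'=(x_k+nv,v)$. Then $Q^n(z_k,z'_k)\to1$ and $\mu(z_k')/\mu(z_k)\to1$. The unit vectors $f_k=\1_{z_k'}/\sqrt{\mu(z_k')}$ thus satisfy $\|Q^nf_k\|\to1$ and $\|\Pi f_k\|\to0$.
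\end{proof}

\section{A ballistic and dimension-free rate}\label{Section-ballistic}

\subsection{Main result}

Let $H\in\mathcal C^2(\R^d)$. We assume that, for some $\kappa\geqslant1$ and some symmetric matrix $(a_{ij})$,
\begin{equation}\label{Eq-B}
\na^2H\ \geqslant\ \kappa^{-1}I\,,\qquad |\partial_{ij}H|\ \leqslant\ a_{ij}\,,\qquad \max_i\sum_{j=1}^da_{ij}\ \leqslant\ 1\,.
\end{equation}
The bound $1$ only fixes the unit of length, and no diagonal dominance is required. The variation of the Hessian at the scale of the mesh is measured by
\[b_{ij}=\sup_{|y-y'|_\infty\leqslant2\eps}|\partial_{ij}H(y)-\partial_{ij}H(y')|\,,\qquad \omega(\eps)=\max_i\sum_{j=1}^db_{ij}\,.\]

\begin{thm}\label{Thm-main}
There are universal constants $c,p>0$ such that the following holds in every dimension. Assume \eqref{Eq-B} and $\eps+\omega(\eps)\leqslant c\kappa^{-p}$. Then the Zig-Zag walk associated to $U(x)=H(\eps x)$ satisfies, for all $n\in\N$,
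\[1-\frac{\eps n}c\ \leqslant\ R_n\ \leqslant\ \exp\po1-c\kappa^{-p}\eps n\pf\,.\]
\end{thm}

For Gaussian laws $\omega=0$. As another example, take
\[H(x)=\sum_iV(x_i)+\sum_{i\sim j}W(x_i-x_j)\]
on a graph of bounded degree, with $V$ strongly convex, $W$ convex, and $V''$, $W''$ bounded and Lipschitz. After rescaling, $\kappa$ and $\omega(\eps)/\eps$ are bounded independently of the graph. The same holds for the mean-field interaction $d^{-1}\sum_{i,j}W(x_i-x_j)$. In such cases the walk relaxes in a number of substeps of order $d/\eps$. The nearest-neighbour Metropolis chain needs at least of order $d/\eps^2$ steps, as the test function $x_1$ shows. Finally, any potential with $mI\leqslant\na^2H\leqslant LI$ satisfies \eqref{Eq-B} after rescaling, with $a_{ij}=1/d$ and $\kappa=dL/m$.

The rest of the section is the proof of Theorem \ref{Thm-main}. From now on, $C$ denotes a quantity of the form $c_0\kappa^{p_0}$, with universal $c_0,p_0$ that may change from line to line, and $\mathcal O(A)$ denotes a term bounded by $CA$. We use a parameter $\delta\in(0,1/2]$, on which $C$ never depends, and assume that
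\[\eps\leqslant\delta^2\,,\qquad\omega(\eps)\leqslant\delta\,.\]
Finitely many conditions of the form $\delta\leqslant1/C$ will be imposed along the way. We write $H_{ij}(x)=\partial_{ij}H(\eps x)$ and $h_{ij}=\na_i\na_jU$. Since $h_{ij}$ is an average of $\eps^2\partial_{ij}H$,
\begin{equation}\label{Eq-h}
|h_{ij}|\leqslant\eps^2a_{ij}\,,\qquad h_{ii}\geqslant\eps^2/\kappa\,,\qquad|h_{ij}-\eps^2H_{ij}|\leqslant\eps^2b_{ij}\,.
\end{equation}

For $S\subset\cco1,d\ccf$, let $E_S$ be the conditional expectation given $\sigma$ and $(x_k)_{k\notin S}$. For a real $f\in L^2(\mu)$, set
\[u_i=f-E_if\,,\qquad u_{ij}=f-E_{ij}f\,,\qquad \cN(f)=\sum_{i=1}^d\|u_i\|^2\,,\]
where $E_i=E_{\{i\}}$ and $E_{ij}=E_{\{i,j\}}$. Up to a factor $d$, $\cN$ is the Dirichlet form of the Gibbs sampler. Note that $E_i$ commutes with $M_i$ and with every $F_j$, and that $P_iE_i=0$.

We will prove that $\cN(T^nf)$ decays. First, $\cN$ is controlled on average in time by $\sum_i\|P_if\|^2$ (Section \ref{Sub-modified}). By \eqref{Eq-M}, the part of $P_if$ that lies outside a thin slab around $\{\Delta_i=0\}$ is dissipated (Section \ref{Sub-outside}). The part inside the slab is the main issue, and it is handled by a virial estimate (Section \ref{Sub-virial}). Working with $\cN$ rather than $\|f\|^2$ ensures that the coordinates on which $f$ does not depend produce no error term. This is why the dimension does not appear.

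\subsection{Static estimates}

Set $\bar P_i=F_iP_iF_i$ and $K_i=P_i+\bar P_i$. Let $G_i$ be the inverse of $K_i$ on the range of $1-E_i$, extended by $0$ on the range of $E_i$. The next result shows in particular that $G_i$ is well defined. Both $K_i$ and $G_i$ commute with every $F_j$.

\begin{prop}\label{Prop-1d}
We have $\|G_i\|\leqslant C\eps^{-2}$ and $\|(1-\rho_i)P_iG_i\|\leqslant C$. The conditional law of $x_i$ given the other positions has atoms of mass at most $e\eps$, and $E_i\1_{|\Delta_i|\leqslant2\delta\eps}\leqslant C\delta$.
\end{prop}

\begin{proof}
Fix $\sigma$ and the other positions. Let $\nu$ be the conditional law of $x_i$, translated so that $0$ is a mode. On $L^2(\nu)$,
\[\langle\varphi,K_i\varphi\rangle=\sum_{k\in\Z}w_k\po\varphi(k+1)-\varphi(k)\pf^2\,,\qquad w_k=\frac{\nu(k)\nu(k+1)}{\nu(k)+\nu(k+1)}\,.\]
Let $f$ be centred, $\xi_k=\sum_{l>k}\nu(l)f(l)$ and $t_k=\sum_{l>k}\nu(l)$, and let $\varrho_k$ be the value of $\rho_i$ on the edge $\{k,k+1\}$. For $k,l\geqslant0$, \eqref{Eq-h} gives $\nu(k+1+l)\leqslant\nu(k+1)\varrho_k^le^{-\eps^2l^2/(2\kappa)}$. Hence $(\eps+1-\varrho_k)t_k\leqslant C\nu(k+1)$, while $w_k\geqslant\nu(k+1)/2$. Hardy's inequality, which is Doob's $L^2$ inequality for the tail averages $\xi_k/t_k$, reads
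\[\sum_{k\geqslant0}\nu(k+1)(\xi_k/t_k)^2\ \leqslant\ 4\nu(f^2)\,.\]
The case $k<0$ is symmetric, so that
\begin{equation}\label{Eq-Hardy}
\sum_{k\in\Z}(\eps+1-\varrho_k)^2\,\xi_k^2/w_k\ \leqslant\ C\nu(f^2)\,.
\end{equation}
Summing by parts, $\nu(f\varphi)=\sum_k\xi_k(\varphi(k+1)-\varphi(k))$. With $\varphi=f$, \eqref{Eq-Hardy} gives $\eps^2\nu(f^2)\leqslant C\langle f,K_if\rangle$, which is the first claim. If $\varphi=G_if$, testing $K_i\varphi=f$ against $\1_{l>k}$ gives $w_k(\varphi(k+1)-\varphi(k))=\xi_k$. So $\|(1-\rho_i)P_i\varphi\|^2$ is the sum of $(1-\varrho_k)^2\xi_k^2/w_k$ over one matching, and the second claim also follows from \eqref{Eq-Hardy}.

Finally, $\nu(l)\geqslant\nu(0)e^{-\eps^2l(l+1)/2}\geqslant\nu(0)/e$ for $0\leqslant l\leqslant1/\eps$, so $\nu(0)\leqslant e\eps$. By \eqref{Eq-h}, at most $4\kappa\delta/\eps+1$ edges of the line satisfy $|\na_iU|\leqslant2\delta\eps$, which concludes.
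\end{proof}

The next result is a lattice version of the approximate tensorisation of variance, proved on $\R^d$ in \cite{ALZ}. We combine a discrete Bochner identity, in the manner of \cite{BCDP}, with a duality argument as in \cite{BartheKlartag}.

\begin{prop}\label{Prop-tensor}
For all $S\subset\cco1,d\ccf$, $\|f-E_Sf\|^2\leqslant2\kappa\sum_{i\in S}\|u_i\|^2$.
\end{prop}

\begin{proof}
Conditioning preserves our assumptions, so we may take $S=\cco1,d\ccf$ and work in $L^2(\pi)$. Let $\Lambda$ be a finite box and $\varphi:\Lambda\to\R$. Set $\xi_i=\na_i\varphi$ on $\Lambda_i=\Lambda\cap(\Lambda-e_i)$ and $\xi_i=0$ elsewhere. The function
\[A_i(x)\ =\ \na_i^*\xi_i(x)\ =\ \frac{\pi(x-e_i)}{\pi(x)}\xi_i(x-e_i)-\xi_i(x)\]
is supported in $\Lambda$. Changing variables, $\pi(A_iA_j)=\pi(I_{ij})$ with
\[I_{ij}(y)=e^{h_{ij}(y)}\xi_i(y+e_j)\xi_j(y+e_i)-\xi_i(y+e_j)\xi_j(y)-\xi_i(y)\xi_j(y+e_i)+\xi_i(y)\xi_j(y)\,.\]
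Completing the square, $I_{ii}\geqslant(1-e^{-h_{ii}})\xi_i^2\geqslant(h_{ii}-h_{ii}^2)\xi_i^2$. For $i\neq j$, both $I_{ij}$ and $\xi_i\xi_j$ vanish outside $\Lambda_i\cap\Lambda_j$. On that set, with $t=\na_i\na_j\varphi$,
\[I_{ij}\ =\ (e^{h_{ij}}-1)\po\xi_i\xi_j+(\xi_i+\xi_j)t\pf+e^{h_{ij}}t^2\ \geqslant\ h_{ij}\xi_i\xi_j-Ch_{ij}^2(\xi_i^2+\xi_j^2)\,.\]
By \eqref{Eq-h}, $\sum_jh_{ij}^2\leqslant\eps^4$, $h_{ii}\leqslant\eps^2$ and $(h_{ij})\geqslant\eps^2(\kappa^{-1}-\delta)I$. For $\delta\leqslant1/C$ we obtain
\[\pi\Big(\big(\sum_iA_i\big)^2\Big)-\frac1{2\kappa}\sum_i\pi(A_i^2)\ \geqslant\ \eps^2\po\frac1{2\kappa}-\delta-C\eps^2\pf\pi(|\xi|^2)\ \geqslant\ 0\,.\]
The map $\varphi\mapsto\sum_iA_i$ is self-adjoint on $L^2(\pi\1_\Lambda)$ and its kernel consists of the constants. We can thus choose $\varphi$ so that $\sum_iA_i=g:=(f-\pi(f|\Lambda))\1_\Lambda$. Since $A_i$ is orthogonal to the functions that do not depend on $x_i$,
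\[\pi(g^2)\ =\ \sum_i\pi(u_iA_i)\ \leqslant\ \Big(\sum_i\pi(u_i^2)\Big)^{1/2}\po2\kappa\,\pi(g^2)\pf^{1/2}\,.\]
Letting $\Lambda$ increase to $\Z^d$ concludes.
\end{proof}

In particular, $\|u_{ij}\|\leqslant C(\|u_i\|+\|u_j\|)$, and
\begin{equation}\label{Eq-equivalent}
\|f\|^2/(2\kappa)\ \leqslant\ \cN(f)\ \leqslant\ d\|f\|^2\qquad\text{if }\Pi f=0\,.
\end{equation}

\begin{prop}\label{Prop-commutators}
For $i\neq j$ and $X\in\{P_j,\rho_j,M_j\}$,
\[\|[P_i,X]\|\leqslant C\eps^2a_{ij}\,,\qquad\|[E_i,X]\|\leqslant C\eps a_{ij}\,,\qquad\|[P_iG_i,X]\|\leqslant Ca_{ij}\,.\]
\end{prop}

\begin{proof}
By \eqref{Eq-M} it suffices to treat $X\in\{P_j,\rho_j\}$. Both $P_i$ and $X$ act separately on the four-point orbits of $J_i,J_j$. Conjugate by $\sqrt\mu$ and view the functions on an orbit as $\R^2\otimes\R^2$. On each edge in direction $i$, $P_i$ becomes the projection on the line spanned by $(e^{-\Delta_i/2},-1)$, which is a Lipschitz function of $\Delta_i$. The values of $\Delta_i$ on the two parallel edges differ by at most $\eps^2a_{ij}$. Hence, up to errors of norm $C\eps^2a_{ij}$, $P_i$ acts on the first factor only. Similarly, $X$ acts on the second factor only. This gives the first bound. It holds for $\bar P_i$ too, since $F_i$ commutes with $X$.

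Drop the index $i$. Since $P$ and $\bar P$ are projections,
\[Y\ :=\ [K,X]\ =\ \sum_{P'\in\{P,\bar P\}}\po P'[P',X]+[P',X]P'\pf\,.\]
From $P'\leqslant K$ we get $\|P'G^{1/2}\|\leqslant1$, and so
\begin{equation}\label{Eq-PG}
\|P'G\|\leqslant C/\eps\,,\qquad\|PGP'\|\leqslant1\,.
\end{equation}
As $P'E=0$, the operator $(1-E)XE=GYE=\sum_{P'}GP'[P',X]E$ has norm at most $C\eps a_{ij}$. Subtracting its adjoint gives the second bound. Finally $[G,X]=-GYG+GXE-EXG$, so that
\[[PG,X]\ =\ [P,X]G-PGYG+PG(1-E)XE\,.\]
By \eqref{Eq-PG} and the previous bounds, each term has norm at most $Ca_{ij}$.
\end{proof}

\subsection{One step of the walk}

Until Section \ref{Sub-conclusion}, $f$ is fixed and $\cN$ stands for $\cN(f)$. Set
\[f^0=f\,,\qquad f^j=T_jf^{j-1}\,,\qquad u_i^j=(1-E_i)f^j\,,\qquad n_i=\max_{j\in\cco0,d\ccf}\|u_i^j\|\,,\]
and
\[m_i=n_i+\sum_ja_{ij}n_j\,,\qquad \ell_i^2=\|u_i\|^2-\|Tu_i\|^2\,,\qquad\mathcal L=\sum_i\ell_i^2\,.\]

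\begin{prop}\label{Prop-step}
For $0\leqslant k\leqslant l\leqslant d$,
\begin{equation}\label{Eq-transport}
\|u_i^l-T_l\cdots T_{k+1}u_i^k\|\ \leqslant\ C\eps m_i\,.
\end{equation}
Moreover $\sum_im_i^2\leqslant C\cN$, and
\begin{equation}\label{Eq-growth}
\cN(Tf)+\mathcal L\ \leqslant\ (1+C\eps)\cN\,.
\end{equation}
\end{prop}

\begin{proof}
We have $u_i^j-T_ju_i^{j-1}=F_j[M_j,E_i]f^{j-1}$, which is zero for $j=i$. For $j\neq i$, the commutator vanishes on the range of $E_{ij}$. By Propositions \ref{Prop-tensor} and \ref{Prop-commutators}, this term has norm at most $C\eps a_{ij}(n_i+n_j)$. The $T_j$ are contractions, so summing over $j$ gives \eqref{Eq-transport}.

In particular $n_i\leqslant\|u_i\|+C\eps m_i$. The matrix $(a_{ij})$ has norm at most $1$, so $\sum m_i^2\leqslant4\sum n_i^2$. For $\eps\leqslant1/C$, this yields $\sum m_i^2\leqslant C\cN$. Finally \eqref{Eq-transport} gives $\|u_i^d\|^2\leqslant\|Tu_i\|^2+C\eps m_i^2$, whence \eqref{Eq-growth}.
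\end{proof}

\subsection{A modified norm}\label{Sub-modified}

We adapt the modified norm of Dolbeault, Mouhot and Schmeiser \cite{DMS}, using one correction term for each coordinate. By \eqref{Eq-PG}, we can fix $\lambda$ with $1/\eps\leqslant\lambda\leqslant C/\eps$ and $\lambda\geqslant2\|P_iG_i\|$ for all $i$. Set
\[D_i=\frac12(P_iG_i+G_iP_i)\,,\qquad B_i=(\lambda-D_i)(1-E_i)\,,\qquad\mathcal B(f)=\sum_i\langle f,B_if\rangle\,.\]
Since $D_iE_i=E_iD_i=0$, we have $B_i\geqslant0$ and $0\leqslant\mathcal B(f)\leqslant C\cN/\eps$. Let
\[g_j=P_jf^{j-1}\,,\qquad\mathcal G=\sum_j\|g_j\|^2\,.\]

\begin{prop}\label{Prop-modified}
We have $\cN(Tf)\leqslant\mathcal B(f)-\mathcal B(Tf)+C\sqrt{\mathcal G\cN}+C\eps\cN$.
\end{prop}

\begin{proof}
We follow $\langle f^j,B_if^j\rangle$ through the substeps.

\emph{The substep $j=i$.} Write $\varphi=f^{i-1}$ and $\varphi'=M_i\varphi=\varphi-(1+\rho_i)g_i$, so that $f^i=F_i\varphi'$ and $P_i\varphi'=-\rho_ig_i$. Since $\bar P_iG_i=1-E_i-P_iG_i$,
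\[\langle f^i,D_if^i\rangle\ =\ \langle\varphi',\bar P_iG_i\varphi'\rangle\ =\ \|u_i^i\|^2+\langle\rho_ig_i,G_i\varphi\rangle-\langle\rho_ig_i,G_i(1+\rho_i)g_i\rangle\,.\]
By \eqref{Eq-PG}, the last scalar product is at most $2\|g_i\|^2\leqslant2\|g_i\|n_i$. On the other hand $\langle\varphi,D_i\varphi\rangle=\langle g_i,G_i\varphi\rangle$, and Proposition \ref{Prop-1d} gives $|\langle(1-\rho_i)g_i,G_i\varphi\rangle|\leqslant C\|g_i\|n_i$. As $\|u_i^i\|\leqslant\|u_i^{i-1}\|$, we get
\begin{equation}\label{Eq-own}
\langle f^i,B_if^i\rangle-\langle f^{i-1},B_if^{i-1}\rangle\ \leqslant\ -\|u_i^i\|^2+C\|g_i\|n_i\,.
\end{equation}

\emph{A substep $j\neq i$.} We have $\|B_i^{1/2}\|\leqslant C\eps^{-1/2}$. Expanding $(\lambda-D_i)^{1/2}$ as a power series in $D_i/\lambda$, Proposition \ref{Prop-commutators} gives
\[\|[B_i,P_j]\|\leqslant Ca_{ij}\,,\qquad\|[B_i^{1/2},\rho_j]\|\leqslant C\eps^{1/2}a_{ij}\,.\]
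Now $F_j$ commutes with $B_i$, $M_jE_{ij}=E_{ij}$ and $B_iE_{ij}=0$. To compute the increment, we may thus replace $T_j$ by $M_j$ and $f^{j-1}$ by $\varphi=(1-E_{ij})f^{j-1}$, which satisfies $P_j\varphi=g_j$ and $\|\varphi\|\leqslant C(n_i+n_j)$. With $\eta=\varphi-g_j$, we have $M_j\varphi=\eta-\rho_jg_j$, and the increment equals
\[-2\langle(1+\rho_j)g_j,[P_j,B_i]\eta\rangle+\|B_i^{1/2}\rho_jg_j\|^2-\|B_i^{1/2}g_j\|^2\,.\]
Since $\rho_j\leqslant1$, $\|B_i^{1/2}\rho_jg_j\|\leqslant\|B_i^{1/2}g_j\|+C\eps^{1/2}a_{ij}\|g_j\|$. Therefore
\begin{equation}\label{Eq-other}
\langle f^j,B_if^j\rangle-\langle f^{j-1},B_if^{j-1}\rangle\ \leqslant\ Ca_{ij}\|g_j\|(n_i+n_j)\,.
\end{equation}

Summing \eqref{Eq-own} and \eqref{Eq-other} over $i$ and $j$,
\[\mathcal B(Tf)-\mathcal B(f)\ \leqslant\ -\sum_i\|u_i^i\|^2+C\sum_j\|g_j\|m_j\,.\]
By \eqref{Eq-transport}, $\|u_i^d\|^2\leqslant\|u_i^i\|^2+C\eps m_i^2$, and $\sum m_i^2\leqslant C\cN$ concludes.
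\end{proof}

\subsection{Outside the slabs}\label{Sub-outside}

Fix a smooth even function $\chi$ with $\1_{[-1,1]}\leqslant\chi\leqslant\1_{[-2,2]}$, and set $\chi_i=\chi(\Delta_i/(\delta\eps))$. This function is $J_i$-invariant, so it commutes with $P_i$. For $j\neq i$, \eqref{Eq-h} gives
\begin{equation}\label{Eq-chi}
|\chi_i-\chi_i\circ J_j|\ \leqslant\ Ca_{ij}\eps/\delta\ \leqslant\ C\delta a_{ij}\,.
\end{equation}
Let
\[\mathcal S=\sum_i\|\chi_iu_i\|^2\,,\qquad o_j=\|(1-\chi_j)P_jf\|\,,\qquad\mathcal R=\sum_jo_j^2\,.\]

\begin{prop}\label{Prop-outside}
We have
\[\mathcal G\ \leqslant\ C\po\mathcal S+\mathcal R+\eps^2\cN\pf\,,\qquad\mathcal R\ \leqslant\ \frac C{\delta\eps}\po\|f\|^2-\|Tf\|^2\pf+C\mathcal L+C\delta^2\cN\,.\]
\end{prop}

\begin{proof}
Fix $j$, and set $W=T_{j-1}\cdots T_1$ and $O=(1-\chi_j)P_j$. By Proposition \ref{Prop-commutators} and \eqref{Eq-chi}, $\|[P_j,W]\|\leqslant C\eps^2$ and $\|[O,W^*]\|\leqslant C\delta$. By \eqref{Eq-transport}, $\|u_j^{j-1}-Wu_j\|\leqslant C\eps m_j$. Since $g_j=P_ju_j^{j-1}$,
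\[\|g_j\|\ \leqslant\ \|P_ju_j\|+C\eps m_j\ \leqslant\ \|\chi_ju_j\|+o_j+C\eps m_j\,,\]
which gives the first inequality.

As $W$ is a contraction, $\|u_j-W^*Wu_j\|^2\leqslant\|u_j\|^2-\|Wu_j\|^2\leqslant\ell_j^2$. Hence
\[o_j\ =\ \|Ou_j\|\ \leqslant\ \|OW^*Wu_j\|+\ell_j\ \leqslant\ \|Of^{j-1}\|+\ell_j+C\delta m_j\,.\]
Where $\chi_j\neq1$ we have $1-\rho_j^2\geqslant\delta\eps$. By \eqref{Eq-M}, $\delta\eps\|Of^{j-1}\|^2\leqslant\|f^{j-1}\|^2-\|f^j\|^2$. Summing over $j$ gives the second inequality.
\end{proof}

\subsection{Inside the slabs: a virial estimate}\label{Sub-virial}

The following is a positive commutator argument, in the spirit of \cite{Mourre}. Its mechanism is easiest to see in continuous time. Along a straight line, the derivative of $\sum_iv_i\psi(\partial_iH)$ is $\sum_{i,j}\psi'(\partial_iH)v_iv_j\partial_{ij}H$. Let $\psi'$ be the indicator of a small interval around $0$. If $j$ is outside its slab, then $v_j$ flips and the term averages out. The other terms form a principal block of the Hessian, which is positive.

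Set $s_i(x)=\partial_iH(\eps x)$ and
\[\psi(s)=\chi(s)\int_0^s\chi(r/\delta)\dd r\,,\qquad\phi_i(x,v)=\frac{v_i}\eps\psi(s_i(x))\,,\qquad\mathcal V(f)=\sum_i\mu(\phi_iu_i^2)\,.\]
The function $\psi$ is supported in $[-2,2]$ and satisfies $|\psi|\leqslant2\delta$, $\psi'(s)=\chi(s/\delta)+\mathcal O(\delta)$ and $|\psi''|\leqslant C/\delta$. In particular $|\mathcal V(f)|\leqslant2\delta\cN/\eps$.

\begin{prop}\label{Prop-virial}
We have
\[\kappa^{-1}\mathcal S\ \leqslant\ \mathcal V(Tf)-\mathcal V(f)+\frac{2\delta}\eps\mathcal L+\frac C{\sqrt\delta}\mathcal R+C\sqrt\delta\,\cN\,.\]
\end{prop}

\begin{proof}
\emph{Step 1: the drift of $\phi_i$.} Let us show that
\begin{equation}\label{Eq-drift}
Q\phi_i-\phi_i\ =\ \chi_iv_i\sum_jH_{ij}v_jq_j+\mathcal O(\delta)\,.
\end{equation}
One step from $(x,v)$ leads to the position $x'=x+\sum_j\beta_jv_je_j$, where $\beta_j\in\{0,1\}$ indicates whether the $j^{th}$ move is accepted. The earlier substeps change $\Delta_j$ by at most $\eps^2$, so $\mathbb E(\beta_j)=q_j(x,v)+\mathcal O(\eps^2)$. Moreover $|s_i(x')-s_i(x)|\leqslant\eps$, and
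\[s_i(x')-s_i(x)\ =\ \eps\sum_jH_{ij}(x)\beta_jv_j+\mathcal O(\eps\delta)\,.\]
If $|s_i(x)|>3$, then $\psi(s_i(x'))=0$. Otherwise $v_i$ flips with probability at most $C\eps$, since $\Delta_i=\eps v_is_i+\mathcal O(\eps^2)$. In both cases the flip of $v_i$ contributes $\mathcal O(\delta)$ to $Q\phi_i$. By Taylor's formula and $\eps/\delta\leqslant\delta$,
\[\frac{\psi(s_i(x'))-\psi(s_i(x))}\eps\ =\ \chi(s_i(x)/\delta)\sum_jH_{ij}(x)\beta_jv_j+\mathcal O(\delta)\,.\]
Finally $\chi(s_i/\delta)=\chi_i+\mathcal O(\delta)$, and taking expectations gives \eqref{Eq-drift}.

\emph{Step 2: an upper bound.} Set $X_{ij}=\mu(\chi_iH_{ij}v_iv_jq_ju_i^2)$. Since $T$ is a Markov operator that preserves $\mu$, the function $T(u_i^2)-(Tu_i)^2$ is non-negative with integral $\ell_i^2$. Using \eqref{Eq-transport} and $|\phi_i|\leqslant2\delta/\eps$,
\[\mu\po(Q\phi_i)u_i^2\pf\ =\ \mu\po\phi_iT(u_i^2)\pf\ \leqslant\ \mu\po\phi_i(u_i^d)^2\pf+\frac{2\delta}\eps\ell_i^2+C\delta m_i^2\,.\]
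With \eqref{Eq-drift}, this yields
\begin{equation}\label{Eq-upper}
\sum_{i,j}X_{ij}\ \leqslant\ \mathcal V(Tf)-\mathcal V(f)+\frac{2\delta}\eps\mathcal L+C\delta\cN\,.
\end{equation}

\emph{Step 3: a lower bound.} Set $X'_{ij}=\mu(H_{ij}\,\chi_iv_iu_i\,\chi_jv_ju_j)$. By convexity,
\begin{equation}\label{Eq-convex}
\sum_{i,j}X'_{ij}\ \geqslant\ \kappa^{-1}\mathcal S\,.
\end{equation}
We compare $X_{ij}$ with $X_{ij}'$. On the support of $\chi_j$ we have $q_j=1+\mathcal O(\eps)$. Since $H_{ii}\geqslant0$ and $\chi_i\geqslant\chi_i^2$, it follows that $X_{ii}\geqslant X'_{ii}-C\eps\|u_i\|^2$.

Let $i\neq j$. We have $\|u_i\|\leqslant\|u_{ij}\|$ and $u_{ij}-u_i=E_iu_{ij}$. The latter does not depend on $x_i$, so Proposition \ref{Prop-1d} gives
\[\mu\po\chi_i(u_{ij}-u_i)^2\pf\ =\ \mu\po(E_i\chi_i)(E_iu_{ij})^2\pf\ \leqslant\ C\delta\|u_{ij}\|^2\,.\]
The same holds with $i$ and $j$ exchanged. By the Cauchy--Schwarz inequality,
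\[\mu\po\chi_i|u_i^2-u_{ij}^2|\pf+\mu\po\chi_i\chi_j|u_{ij}^2-u_iu_j|\pf\ \leqslant\ C\sqrt\delta\,\|u_{ij}\|^2\,.\]
Replace $u_i^2$ by $u_{ij}^2$ in $X_{ij}$, and split $1=\chi_j+(1-\chi_j)$. We obtain
\[X_{ij}\ =\ X_{ij}'+Y_{ij}+\mathcal O\po\sqrt\delta\,a_{ij}\|u_{ij}\|^2\pf\,,\]
where $Y_{ij}=\mu(q_jv_j\zeta u_{ij}^2)$ and $\zeta=\chi_i(1-\chi_j)H_{ij}v_i$.

The map $J_j$ preserves $q_j\mu$ and changes the sign of $v_j$, so
\[2|Y_{ij}|\ \leqslant\ \mu\po q_j|\zeta|\,|u_{ij}^2-u_{ij}^2\circ J_j|\pf+\|\zeta-\zeta\circ J_j\|_\infty\|u_{ij}\|^2\,.\]
Here $|\zeta|\leqslant a_{ij}(1-\chi_j)$, and $|\zeta-\zeta\circ J_j|\leqslant b_{ij}+C\delta a_{ij}$ by \eqref{Eq-chi}. Moreover $P_ju_{ij}=P_jf$, so a computation on each pair $\{z,J_jz\}$ gives
\[\mu\po q_j(1-\chi_j)^2(u_{ij}-u_{ij}\circ J_j)^2\pf\leqslant4o_j^2\,,\qquad\mu\po q_j(u_{ij}+u_{ij}\circ J_j)^2\pf\leqslant4\|u_{ij}\|^2\,.\]
Hence $|Y_{ij}|\leqslant2a_{ij}o_j\|u_{ij}\|+C(b_{ij}+\delta a_{ij})\|u_{ij}\|^2$.

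Sum over $i$ and $j$, using $\|u_{ij}\|\leqslant C(\|u_i\|+\|u_j\|)$ and the bounds on the row sums of $(a_{ij})$ and $(b_{ij})$. This gives
\[\sum_{i,j}X_{ij}\ \geqslant\ \sum_{i,j}X'_{ij}-C\sqrt{\mathcal R\cN}-C\sqrt\delta\,\cN\,.\]
Together with \eqref{Eq-upper}, \eqref{Eq-convex} and $\sqrt{\mathcal R\cN}\leqslant\mathcal R/\sqrt\delta+\sqrt\delta\,\cN$, this concludes.
\end{proof}

\subsection{Conclusion}\label{Sub-conclusion}

\begin{proof}[Proof of Theorem \ref{Thm-main}]
Let $\Pi f=0$. A subscript $t$ indicates that a quantity is computed for $T^tf$. Fix $n$, let all sums run over $t\in\cco0,n-1\ccf$, and set $\Sigma=\sum\cN_t$. Summing \eqref{Eq-growth},
\begin{equation}\label{Eq-sumgrowth}
\cN_n+\sum\mathcal L_t\ \leqslant\ \cN_0+C\eps\Sigma\,.
\end{equation}
By Proposition \ref{Prop-outside} and \eqref{Eq-equivalent},
\[\sum\mathcal R_t\ \leqslant\ \frac C{\delta\eps}\cN_0+C\delta^2\Sigma\,.\]
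Next, sum Proposition \ref{Prop-virial}, and use $\mathcal V_n-\mathcal V_0\leqslant2\delta(\cN_0+\cN_n)/\eps$ and \eqref{Eq-sumgrowth}. With the first part of Proposition \ref{Prop-outside}, we get
\[\sum\mathcal G_t\ \leqslant\ C\sum\po\mathcal S_t+\mathcal R_t\pf+C\eps^2\Sigma\ \leqslant\ \frac C{\delta^{3/2}\eps}\cN_0+C\sqrt\delta\,\Sigma\,.\]
Finally, Proposition \ref{Prop-modified} gives $\Sigma\leqslant C\cN_0/\eps+C(\Sigma\sum\mathcal G_t)^{1/2}+C\eps\Sigma$. For $\eps\leqslant1/C$, this implies
\[\Sigma\ \leqslant\ \frac C\eps\cN_0+C\sum\mathcal G_t\ \leqslant\ \frac C{\delta^{3/2}\eps}\cN_0+C\sqrt\delta\,\Sigma\,.\]
We now fix $\delta$ of the form $1/C$, so that all previous conditions hold and the last term is at most $\Sigma/2$. The hypothesis of the theorem ensures $\eps+\omega(\eps)\leqslant\delta^2$ for suitable $c$ and $p$. We have proved that
\[\sum_{t\geqslant0}\cN(T^tf)\ \leqslant\ \frac C\eps\,\cN(f)\,.\]

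We deduce a decay by the classical argument of Datko \cite{Datko}. By \eqref{Eq-sumgrowth}, $\cN(T^nf)\leqslant C\cN(f)$ for all $n$. Applying this to $T^tf$ gives $n\cN_n\leqslant C\Sigma\leqslant C\cN_0/\eps$. So there is $n_0\leqslant C/\eps$, independent of $f$, such that
\[\cN(T^{n_0}f)\ \leqslant\ e^{-2}\cN(f)\,.\]
The same holds for $Q$. Indeed $F=F_1\cdots F_d$ preserves $\cN$, and $FQF=T_1\cdots T_d$ is the operator $T$ for the reverse order of the coordinates.

To return to $L^2(\mu)$ without losing a factor $d$, we use self-adjointness, as in \cite{Lax}. On $\ker\Pi$, the operator $Q^{n_0}T^{n_0}$ has norm at most $e^{-2}$ with respect to $\sqrt\cN$. By \eqref{Eq-equivalent} this norm is equivalent to $\|\cdot\|$, so the spectral radius of $Q^{n_0}T^{n_0}$ is at most $e^{-2}$. Since this operator is self-adjoint, its spectral radius is $R_{n_0}^2$. Therefore $R_n\leqslant e^{-\lfloor n/n_0\rfloor}$, which is the upper bound.

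For the lower bound, take $f(x,v)=x_1-\pi(x_1)$. Then $\Pi f=0$ and $|Q^nf-f|\leqslant n$. By Proposition \ref{Prop-1d}, the law of $x_1$ has atoms of mass at most $e\eps$, so $\|f\|\geqslant c/\eps$ if $c$ is small enough. Hence $R_n\geqslant1-n/\|f\|\geqslant1-\eps n/c$.
\end{proof}

\section{The continuous Zig-Zag process}\label{Section-continuous}

Let $(\mathcal P_t)_{t\geqslant0}$ be the semi-group on $\R^d\times\{-1,1\}^d$ with generator
\[f\ \longmapsto\ v\cdot\na_xf+\sum_{i=1}^d\max(v_i\partial_iH,0)\po f\circ F_i-f\pf\,,\]
and let $\bar\mu$ be its invariant law, proportional to $e^{-H(x)}$. We use \cite[Theorem 7]{Monmarche}, which states the following. If $H$ is $\mathcal C^2$ and tends to infinity, and if $\eps x_\eps\to y$, then the walk associated to $H(\eps\,\cdot)$ and started from $(x_\eps,v)$, with space and time rescaled by $\eps$, converges in law in the Skorohod topology to this process started from $(y,v)$.

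\begin{thm}\label{Thm-continuous}
Assume \eqref{Eq-B}, and let $c,p$ be as in Theorem \ref{Thm-main}. For all $t\geqslant0$ and $f\in L^2(\bar\mu)$,
\[\|\mathcal P_tf-\bar\mu(f)\|_{L^2(\bar\mu)}\ \leqslant\ \exp\po1-c\kappa^{-p}t\pf\|f-\bar\mu(f)\|_{L^2(\bar\mu)}\,.\]
\end{thm}

\begin{proof}
By density and duality, it suffices to prove that, for continuous compactly supported $f$ and $g$,
\begin{equation}\label{Eq-dual}
|\bar\mu(g\mathcal P_tf)-\bar\mu(g)\bar\mu(f)|\ \leqslant\ \exp\po1-c\kappa^{-p}t\pf\|f\|_{L^2(\bar\mu)}\|g\|_{L^2(\bar\mu)}\,.
\end{equation}
Suppose first that $\na^2H$ is Lipschitz, so that $\omega(\eps)\to0$ as $\eps\to0$. Set $f_\eps(x,v)=f(\eps x,v)$, define $g_\eps$ similarly, and let $n=\lfloor t/\eps\rfloor$. Then
\[|\langle g_\eps,Q^nf_\eps\rangle-\langle g_\eps,Q^n\Pi f_\eps\rangle|\ \leqslant\ R_n\|f_\eps\|\|g_\eps\|\,.\]
For a fixed signature, the $2^d$ parity classes of $x$ carry the $2^d$ velocities. By convergence of Riemann sums, $\Pi f_\eps\to\bar\mu(f)$ for every signature, and the mean of $g_\eps$ and the norms of $f_\eps$ and $g_\eps$ converge to those of $g$ and $f$. The limit process almost surely does not jump at time $t$. So the scaling limit and dominated convergence give $\langle g_\eps,Q^nf_\eps\rangle\to\bar\mu(g\mathcal P_tf)$, and \eqref{Eq-dual} follows from Theorem \ref{Thm-main}.

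In general, let $H_k$ be the convolution of $H$ with an even mollifier of radius $1/k$. It satisfies \eqref{Eq-B} and has a Lipschitz Hessian. Since $\na^2H$ is bounded, $H_k\to H$ and $\na H_k\to\na H$ uniformly. The invariant laws thus converge in total variation. The jump rates converge uniformly, so the processes can be coupled to coincide on $[0,t]$ with a probability that tends to $1$, uniformly in the initial state. Hence \eqref{Eq-dual} passes to the limit.
\end{proof}

By rescaling, whenever $mI\leqslant\na^2H\leqslant LI$ the process converges in $L^2(\bar\mu)$ at rate at least $c\sqrt{dL}\,(dL/m)^{-p}$.

The statement one would most like is the exact analogue of \cite{LuWang} without refreshment: a rate of order $m/\sqrt L$ in every dimension, assuming only $mI\leqslant\na^2H\leqslant LI$. We fall short of it in two respects. First, our exponent $p$ is large, and we have not tried to optimise it. Second, our rate is dimension-free only under the entrywise bound in \eqref{Eq-B}. Under a bound on the operator norm alone, we obtain a polynomial dependence on $d$. The reason is that $E_i$ compares distinct points of a line, so the Hessian is not evaluated at a single point in Propositions \ref{Prop-commutators} and \ref{Prop-virial}. We do not know whether this restriction can be removed.

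\end{document}
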